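\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\|#1\|}

\title{Deterministic homogenization by dyadic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelly and Melbourne proved that the solutions of $\dot x=a(x,y)+\eps^{-1}b(x,y)$, with $y$ a chaotic flow run at speed $\eps^{-2}$, converge weakly to a diffusion, provided the flow satisfies an iterated invariance principle and a moment bound. We give a short proof that uses no rough differential equations. An induction over dyadic intervals shows that the slow variable is close to a second order difference scheme, uniformly in $\eps$. For a fixed step size the scheme converges to a Markov chain, and the classical diffusion approximation for Markov chains finishes the argument. The proof covers the original theorem in full, and also the wider range of moments and regularity obtained later with $p$-variation rough paths.
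\end{abstract}

\section{Introduction}

Let $\phi_t$ be a smooth flow on a finite dimensional manifold $M$, and let $\mu$ be an ergodic invariant probability measure carried by a closed invariant set $\Omega\subset M$. Draw $y_0$ from $\mu$ and put $y_\eps(t)=\phi_{t/\eps^2}y_0$. Given $a,b:\R^d\times M\to\R^d$ with $\int b(x,y)\,d\mu(y)=0$ for all $x$, we study the solution of
\begin{equation}\label{e:ode}
\frac{dx_\eps}{dt}=a(x_\eps,y_\eps)+\eps^{-1}b(x_\eps,y_\eps),\qquad x_\eps(0)=\xi ,
\end{equation}
as a random element of $C([0,T],\R^d)$. The point $\xi\in\R^d$ is fixed, so all the randomness comes from $y_0$.

Kelly and Melbourne \cite{KM17} showed that $x_\eps$ converges weakly to an It\^o diffusion as $\eps\to0$, for a large class of flows that need not be mixing. The difficulty is that $x_\eps(t)$ is a function of the past of a deterministic orbit, and that past may determine the future. There is therefore no obvious reason for $x_\eps(t)$ to decouple from the forcing that comes after time $t$. Their proof handles this by means of rough paths in a Banach space. The purpose of this article is to give an elementary proof.

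\subsection{Anosov and Axiom A flows}

We use the function spaces of \cite{KM17}. The space $C^\kappa_0(\Omega)$ consists of the bounded $\kappa$-H\"older functions on $\Omega$ with mean zero. We write $b\in C^{\alpha,\kappa}$ if
\[
\sum_{|k|\le\lfloor\alpha\rfloor}\sup_x\norm{D^kb(x,\cdot)}_{C^\kappa}
+\sum_{|k|=\lfloor\alpha\rfloor}\sup_{x\ne x'}
\frac{\norm{D^kb(x,\cdot)-D^kb(x',\cdot)}_{C^\kappa}}{|x-x'|^{\alpha-\lfloor\alpha\rfloor}}<\infty ,
\]
where $D^k$ acts on $x$ and the second sum is dropped for integer $\alpha$. If moreover $b(x,\cdot)$ has mean zero for every $x$, we write $b\in C_0^{\alpha,\kappa}$. An exponent such as $1+$ stands for some number larger than $1$. For $v,w\in C^\kappa_0(\Omega)$ set
\[
v_t=\int_0^tv\circ\phi_s\,ds,\qquad S_t(v,w)=\int_0^tv_s\;w\circ\phi_s\,ds .
\]

\begin{thm}[{\cite[Theorem 1.1]{KM17}}]\label{t:axiomA}
Let $\Omega$ be a hyperbolic basic set, other than a periodic orbit, of a $C^2$ flow on a compact manifold, and let $\mu$ be the equilibrium measure of a H\"older potential. Let $\kappa>0$, $a\in C^{1+,0}$ and $b\in C_0^{2+,\kappa}$.
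\begin{itemize}
\item[(i)] The limit $\fB(v,w)=\lim_{n\to\infty}n^{-1}\int S_n(v,w)\,d\mu$ exists and defines a bounded, positive semidefinite bilinear form on $C^\kappa_0(\Omega)$.
\item[(ii)] Put $\bar a(x)=\int a(x,y)\,d\mu(y)$ and
\begin{align*}
\tilde a^i(x)&=\bar a^i(x)+\sum_{k=1}^d\fB\big(b^k(x,\cdot),\partial_kb^i(x,\cdot)\big),\\
\Sigma^{ij}(x)&=\fB\big(b^i(x,\cdot),b^j(x,\cdot)\big)+\fB\big(b^j(x,\cdot),b^i(x,\cdot)\big).
\end{align*}
Then $\tilde a$, $\Sigma$ and $\sigma=\Sigma^{1/2}$ are Lipschitz.
\item[(iii)] As $\eps\to0$, $x_\eps\to_wX$ in $C([0,T],\R^d)$, where $X$ is the unique solution of
\begin{equation}\label{e:sde}
dX=\tilde a(X)\,dt+\sigma(X)\,dB,\qquad X(0)=\xi,
\end{equation}
and $B$ is a standard Brownian motion in $\R^d$.
\item[(iv)] $\fB(v,w)=\int_0^\infty\int v\;w\circ\phi_t\,d\mu\,dt$ whenever this integral converges.
\end{itemize}
\end{thm}

\subsection{Non-uniformly hyperbolic flows}

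The main result of \cite{KM17} is an abstract form of Theorem~\ref{t:axiomA}, in which hyperbolicity is replaced by two statistical assumptions on the flow. This is the result that we reprove, as Theorem~\ref{t:main} below. The assumptions were verified in \cite{KM16} for Axiom~A flows and for many flows modelled by Young towers, including the classical Lorenz attractor.

\subsection{Previous results}

Under strong mixing conditions, diffusion limits for \eqref{e:ode} go back to Khasminskii \cite{Kh66} and Papanicolaou and Kohler \cite{PK74}. Dolgopyat \cite{Do04} treated partially hyperbolic maps. Without mixing, additive noise was treated in \cite{MS11}, scalar multiplicative noise in \cite{GM13}, and products $b(x,y)=h(x)v(y)$ in \cite{KM16}.

For general $b$, the proof in \cite{KM17} establishes tightness of a rough path with values in a H\"older space and its tensor square. It then applies the continuity theorem for rough differential equations, and identifies the limit points through a martingale problem for rough integrals. Bailleul and Catellier \cite{BC17} avoid the tensor products by appealing to the theory of rough flows \cite{BR19}. Chevyrev, Friz, Korepanov, Melbourne and Zhang \cite{CFKMZ} use $p$-variation rough paths to weaken the moment and regularity assumptions to those of Theorem~\ref{t:main}, and they also cover discrete time. For Gaussian forcing, Gehringer, Li and Sieber \cite{GLS22} replace the martingale problem by an identification of the limit with an equation of Kunita type. All of these proofs construct a limiting rough driver and rely on a solution theory for equations driven by it.

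The proof below needs neither. It retains three devices from \cite{KM17}: the uniform boundedness principle, a Sobolev embedding in $x$, and a cutoff. Its central estimate, Proposition~\ref{p:flow}, is a sewing argument in the manner of Davie \cite{Da08} and of Bailleul's approximate flows \cite{Ba15}; see also \cite{BL21}. Measuring a driver by sums over dyadic intervals is also a familiar idea \cite{LQ02}. The new point is that these ideas need only be applied to the flow of the ordinary differential equation \eqref{e:ode}, which already exists. A single scalar recursion then gives both the accuracy of a difference scheme and the stability of the flow, and limits are taken only for the scheme.

\subsection{Outline of the article}

We compare $x_\eps$ with a Milstein-type scheme $z_{\eps,\ell}$ of step $2^{-\ell}$ and prove that
\[
x_\eps\;\approx\;z_{\eps,\ell}\;\xrightarrow{\ \eps\to0\ }\;Z_\ell\;\xrightarrow{\ \ell\to\infty\ }\;X ,
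\]
where the approximation is uniform in $\eps$ and $Z_\ell$ is a Markov chain. The scheme is a continuous function of finitely many increments of the forcing, and these become independent as $\eps\to0$. This resolves the decoupling problem described above.

Section~\ref{s:abstract} states the abstract theorem. Section~\ref{s:flow} proves the deterministic estimate. Sections~\ref{s:local} to~\ref{s:diffusion} carry out the three steps for compactly supported $a$ and $b$, and Section~\ref{s:cutoff} removes the support condition.

\subsection{Notation}

For a function $g$ of $x\in\R^d$, we denote by $\norm{g}_\theta$ the usual bounded $C^\theta$ norm, taken with operator norms on derivatives. In particular $\norm{g}_1=\sup|g|+\sup|Dg|$. We write $|\cdot|_{L^r}$ for the $L^r(\mu)$ norm, $|\cdot|_\infty$ for the supremum norm, and $\lesssim$ for an inequality up to a constant. The set $\cD_\ell$ consists of the $2^\ell$ dyadic subintervals of $[0,1]$ of length $2^{-\ell}$, which are said to have level $\ell$.

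\section{The abstract convergence result}\label{s:abstract}

Let $\phi_t$, $\Omega$, $\mu$ be as in the first paragraph of the introduction, and fix $\kappa>0$.

\begin{ass}\label{a:wip}
There is a bilinear form $\fB$ on $C^\kappa_0(\Omega)$ with the following property. For any $v^1,\dots,v^m\in C^\kappa_0(\Omega)$ there is a Brownian motion $W$ in $\R^m$ such that, as $n\to\infty$,
\[
\Big(n^{-1/2}v^i_{tn},\;n^{-1}S_{tn}(v^i,v^j)\Big)_{i,j}\longrightarrow
\Big(W^i(t),\;\int_0^tW^i\,dW^j+t\,\fB(v^i,v^j)\Big)_{i,j}
\]
in the sense of finite dimensional distributions, with It\^o integrals on the right.
\end{ass}

\begin{ass}\label{a:mom}
For all $v,w\in C^\kappa_0(\Omega)$ there is $K_{v,w}$ such that
\[
|v_t|_{L^{2p}}\le K_{v,w}\,t^{1/2},\qquad |S_t(v,w)|_{L^p}\le K_{v,w}\,t\qquad\text{for all }t\ge0 .
\]
For $p=\infty$, this means that such bounds hold for every finite $p$.
\end{ass}

\begin{thm}\label{t:main}
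Suppose that Assumptions~\ref{a:wip} and~\ref{a:mom} hold with $p\in(1,\infty]$. Let $a\in C^{1+,0}$ and $b\in C_0^{\alpha,\kappa}$ with $\alpha>2+d/p$. Then conclusions (i)--(iv) of Theorem~\ref{t:axiomA} hold.
\end{thm}

\begin{rmk}
Theorem 2.3 of \cite{KM17} is the case $p>3$, $\alpha>2+\frac2{p-1}+\frac dp$. The wider range is due to \cite{CFKMZ}. Here it requires no extra work.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{t:axiomA}]
For hyperbolic basic sets, Assumption~\ref{a:wip} holds by \cite[Theorem 1.1]{KM16}, and Assumption~\ref{a:mom} holds with $p=\infty$ by \cite[Proposition 7.5 and Remark 7.7]{KM16}. These results concern the fast flow alone, and they are the same inputs as in \cite{KM17}. Now apply Theorem~\ref{t:main}.
\end{proof}

From now on we work under the hypotheses of Theorem~\ref{t:main}. Lowering $p$ and $\alpha$, we may suppose that $p<\infty$ and $\alpha\notin\mathbb Z$. Replacing $(\eps,a,b)$ by $(T^{-1/2}\eps,Ta,T^{1/2}b)$, we may suppose that $T=1$. Note that $x\mapsto b^i(x,\cdot)$ is a bounded $C^\alpha$ map into $C^\kappa_0(\Omega)$, by Taylor's formula in $x$ applied to $b(x,y)$ and to $b(x,y)-b(x,y')$.

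\begin{prop}\label{p:basic}
\begin{itemize}
\item[(a)] Uniformly in $v$, $w$ and $t$, we have $|v_t|_{L^{2p}}\lesssim\norm{v}_{C^\kappa}t^{1/2}$ and $|S_t(v,w)|_{L^p}\lesssim\norm{v}_{C^\kappa}\norm{w}_{C^\kappa}t$.
\item[(b)] In Assumption~\ref{a:wip}, $\E\,W^i(1)W^j(1)=\fB(v^i,v^j)+\fB(v^j,v^i)$.
\item[(c)] Conclusions (i), (ii) and (iv) hold.
\end{itemize}
\end{prop}

\begin{proof}
(a) Apply the uniform boundedness principle to the maps $v\mapsto t^{-1/2}v_t$, and in each variable in turn to the maps $(v,w)\mapsto t^{-1}S_t(v,w)$.

(b) Since $p>1$, the sequences $n^{-1}S_n(v,w)$ and $n^{-1}v_nw_n$ are uniformly integrable. It\^o integrals have mean zero, so $n^{-1}\E S_n(v,w)\to\fB(v,w)$. Now take expectations in the identity $v_nw_n=S_n(v,w)+S_n(w,v)$.

(c) We have just obtained the limit in (i). The form $\fB$ is bounded by (a) and positive semidefinite by (b). It follows that $\tilde a$ is bounded and Lipschitz, and that $\Sigma$ is positive semidefinite and $C^2$, with bounded derivatives up to order two. Any such matrix function has a Lipschitz square root \cite[Theorem 5.2.3]{SV}, which gives (ii). Finally, invariance of $\mu$ gives $\E S_n(v,w)=\int_0^n\int_0^s\E(v\;w\circ\phi_t)\,dt\,ds$, and (iv) follows on taking Ces\`aro means.
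\end{proof}

It remains to prove (iii). We shall twice use the following standard fact \cite[Theorem 3.2]{Bi99}.

\begin{lemma}\label{l:approx}
Let $x_\eps$, $z_{\eps,\ell}$, $Z_\ell$, $X$ be random elements of $C([0,1],\R^d)$. Suppose that $z_{\eps,\ell}\to_wZ_\ell$ as $\eps\to0$, that $Z_\ell\to_wX$ as $\ell\to\infty$, and that for every $\lambda>0$,
\[
\lim_{\ell\to\infty}\limsup_{\eps\to0}\mu\big(|x_\eps-z_{\eps,\ell}|_\infty>\lambda\big)=0 .
\]
Then $x_\eps\to_wX$.
\end{lemma}

\section{A deterministic estimate for flows}\label{s:flow}

Fix $\eta\in(0,1)$ and put $q=2+\eta$, $\delta=\eta/4$. Let $F,H:[0,1]\times\R^d\to\R^d$ be continuous, with $\norm{F(t)}_{1+\eta}$ and $\norm{H(t)}_{2+\eta}$ bounded in $t$, where $F(t)=F(t,\cdot)$ and $H(t)=H(t,\cdot)$. Consider the equation
\[
\dot x=F(t,x)+H(t,x),\qquad x(0)=\xi .
\]
For $I=[s,t]$ let $\Phi_I$ be its flow map from time $s$ to time $t$. Define the vector fields
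\begin{equation}\label{e:UQ}
U_I=\int_s^tH(r)\,dr,\qquad Q_I=\int_s^t\big(F(r)+DH(r)\,U_{[s,r]}\big)\,dr,\qquad G_I=U_I+Q_I ,
\end{equation}
and measure their size by
\[
m_I=\norm{U_I}_{2+\eta}+\norm{Q_I}_{1+\eta}^{1/2}.
\]
The \emph{scheme of level $\ell$} is the path $z_\ell$ that starts at $\xi$, is affine on each $I=[s,t]\in\cD_\ell$, and satisfies
\begin{equation}\label{e:scheme}
z_\ell(t)=z_\ell(s)+G_I(z_\ell(s)).
\end{equation}

\begin{prop}\label{p:flow}
For every $L>0$ there are $N$ and $C_L$, depending only on $L$, $d$ and $\eta$, such that if
\begin{equation}\label{e:hyp}
\sum_{I\in\cD_\ell}m_I^q\le L\,2^{-\ell\delta}\qquad\text{for all }\ell\ge0,
\end{equation}
then $|x-z_\ell|_\infty\le C_L2^{-\ell\delta/q}$ for all $\ell\ge N$.
\end{prop}

The constants do not depend on the size of $H$, which in our application is of order $\eps^{-1}$. The proof uses only the following form of Taylor's theorem.

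\begin{lemma}\label{l:taylor}
If $u:\R^d\to\R^d$ is $C^1$ with $\norm{u}_1\le2$, then
\begin{align}
\norm{g\circ(\id+u)}_1&\le(1+\norm{u}_1)\norm{g}_1,\label{e:T0}\\
\norm{g\circ(\id+u)-g}_1&\lesssim\norm{g}_{1+\eta}\norm{u}_1^\eta,\label{e:T1}\\
\norm{g\circ(\id+u)-g-Dg\,u}_1&\lesssim\norm{g}_{2+\eta}\norm{u}_1^{1+\eta}.\label{e:T2}
\end{align}
\end{lemma}

\begin{proof}
The first two bounds follow from $D(g\circ(\id+u))=Dg\circ(\id+u)+(Dg\circ(\id+u))\,Du$. For the third, write the function on the left as $\int_0^1\big(Dg\circ(\id+\tau u)-Dg\big)u\,d\tau$ and apply \eqref{e:T1} to $Dg$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:flow}]
Define the one-step errors
\[
R_I=\Phi_I-\id-G_I,\qquad r_I=\norm{R_I}_1,\qquad e_\ell=\sum_{I\in\cD_\ell}r_I .
\]

\emph{Step 1: joining two intervals.} Let $I$ have left half $J$ and right half $K$. Then
\[
\Phi_I=\Phi_K\circ\Phi_J,\qquad U_I=U_J+U_K,\qquad Q_I=Q_J+Q_K+DU_K\,U_J .
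\]
With $u=\Phi_J-\id=U_J+Q_J+R_J$, these identities give
\begin{align*}
R_I={}&R_J+R_K\circ\Phi_J+(Q_K\circ\Phi_J-Q_K)\\
&+(U_K\circ\Phi_J-U_K-DU_K\,u)+DU_K\,(Q_J+R_J).
\end{align*}
Suppose that $\rho:=m_J+m_K+r_J+r_K\le1$, so that $\norm{u}_1\le2\rho$. By Lemma~\ref{l:taylor}, the $C^1$ norms of the five terms are at most $r_J$, $(1+2\rho)r_K$, $O(\rho^q)$, $O(\rho^q)$ and $O(\rho^3+\rho r_J)$. Also $\rho^3\le\rho^q\lesssim m_J^q+m_K^q+\rho(r_J+r_K)$. Hence there is $C=C(d,\eta)$ such that
\begin{equation}\label{e:rec}
r_I\le(1+C\rho)(r_J+r_K)+C(m_J^q+m_K^q)\qquad\text{whenever }\rho\le1 .
\end{equation}

\emph{Step 2: induction from fine to coarse scales.} Put
\[
A=\frac{CL}{1-2^{-\delta/2}},\qquad\rho_\ell=2(L2^{-\ell\delta})^{1/q}+A2^{-\ell\delta},
\]
and choose $N$ so that $\rho_N\le1$ and $1+C\rho_N\le2^{\delta/2}$. We claim that
\begin{equation}\label{e:claim}
e_\ell\le A2^{-\ell\delta}\qquad\text{for all }\ell\ge N .
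\end{equation}
To start the induction we allow constants that depend on $F$ and $H$. By Gronwall's inequality, $\norm{\Phi_I-\id}_1=O(|I|)$. For $I=[s,t]$,
\[
R_I=\int_s^t\big((F+H)(r)\circ\Phi_{[s,r]}-(F+H)(r)\big)\,dr-\int_s^tDH(r)\,U_{[s,r]}\,dr ,
\]
so $r_I=O(|I|^{1+\eta})$ by \eqref{e:T1}. Thus $e_\ell=O(2^{-\ell\eta})$. Since $\delta<\eta$, the bound in \eqref{e:claim} holds for all sufficiently large $\ell$.

Now suppose that it holds at level $\ell+1$, where $\ell\ge N$. Together with \eqref{e:hyp}, this gives $\rho\le\rho_\ell\le\rho_N$ for every $I\in\cD_\ell$. Summing \eqref{e:rec} over $\cD_\ell$, we obtain
\[
e_\ell\le2^{\delta/2}A2^{-(\ell+1)\delta}+CL2^{-\ell\delta}=A2^{-\ell\delta}.
\]
This proves \eqref{e:claim}.

\emph{Step 3: summing the errors.} By \eqref{e:hyp} and \eqref{e:claim},
\[
\norm{\Phi_I-\id}_1\le m_I+m_I^2+r_I\le\rho_j\qquad\text{for }I\in\cD_j,\ j\ge N .
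\]
An interval $[s,t]$ with dyadic endpoints is tiled by at most $2^N$ dyadic intervals of level $N$ and at most two of each higher level. So $\Phi_{[s,t]}$ has Lipschitz constant at most
\[
\Lambda=\exp\Big(2^N\rho_N+2\sum_{j>N}\rho_j\Big).
\]
If $t-s\le2^{-\ell}$ with $\ell\ge N$, the same tiling gives
\begin{equation}\label{e:osc}
|x(t)-x(s)|\le2\sum_{j\ge\ell}\rho_j ,
\end{equation}
and by continuity this extends to non-dyadic $s$ and $t$.

Let $t_k=k2^{-\ell}$ and $\zeta_k=z_\ell(t_k)$. The points $\Phi_{[t_k,t_{k+1}]}(\zeta_k)$ and $\zeta_{k+1}$ differ by $R_{[t_k,t_{k+1}]}(\zeta_k)$. Therefore
\[
|x(t_n)-\zeta_n|\le\sum_{k<n}\big|\Phi_{[t_{k+1},t_n]}\big(\Phi_{[t_k,t_{k+1}]}(\zeta_k)\big)-\Phi_{[t_{k+1},t_n]}(\zeta_{k+1})\big|\le\Lambda e_\ell .
\]
Combining this with \eqref{e:osc} gives $|x-z_\ell|_\infty\le\Lambda e_\ell+2\sum_{j\ge\ell}\rho_j\le C_L2^{-\ell\delta/q}$.
\end{proof}

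\section{The localized convergence result}\label{s:local}

\begin{thm}\label{t:local}
In addition to the hypotheses of Theorem~\ref{t:main}, suppose that $a(x,y)$ and $b(x,y)$ vanish for $x$ outside a ball $O\subset\R^d$. Then $x_\eps\to_wX$.
\end{thm}

The proof occupies this section and the next two. Choose $\eta\in(0,1)$ so small that
\[
a\in C^{1+\eta,0},\qquad 2+\eta<\alpha-d/p,\qquad q=2+\eta\le2p .
\]
Equation \eqref{e:ode} has the form considered in Section~\ref{s:flow}, with $F(t,x)=a(x,y_\eps(t))$ and $H(t,x)=\eps^{-1}b(x,y_\eps(t))$. Denote the resulting random objects by $U^\eps_I$, $Q^\eps_I$, $G^\eps_I$, $m^\eps_I$ and $z_{\eps,\ell}$.

For $I=[s,t]$ and $v,w\in C^\kappa_0(\Omega)$, let
\[
W^\eps_I(v)=\eps^{-1}\int_s^tv(y_\eps(r))\,dr,\qquad
\WW^\eps_I(v,w)=\eps^{-1}\int_s^tW^\eps_{[s,r]}(v)\,w(y_\eps(r))\,dr .
\]
In this notation, the $i$th components of the fields in \eqref{e:UQ} are
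\begin{equation}\label{e:fields}
\begin{aligned}
U^{\eps,i}_I(x)&=W^\eps_I\big(b^i(x,\cdot)\big),\\
Q^{\eps,i}_I(x)&=\int_Ia^i(x,y_\eps(r))\,dr+\sum_{k=1}^d\WW^\eps_I\big(b^k(x,\cdot),\partial_kb^i(x,\cdot)\big).
\end{aligned}
\end{equation}
Invariance of $\mu$ and Proposition~\ref{p:basic}(a) give, uniformly in $\eps$ and $I$,
\begin{equation}\label{e:mom}
|W^\eps_I(v)|_{L^{2p}}\lesssim\norm{v}_{C^\kappa}|I|^{1/2},\qquad
|\WW^\eps_I(v,w)|_{L^p}\lesssim\norm{v}_{C^\kappa}\norm{w}_{C^\kappa}|I| .
\end{equation}

\section{Convergence to a Markov chain}\label{s:chain}

\subsection{Approximation by the scheme}

We first turn the bounds \eqref{e:mom} into bounds that are uniform in $x$.

\begin{lemma}\label{l:sobolev}
Let $r\ge1$, let $0<\theta<\beta-d/r$ with $\beta\notin\mathbb Z$, and put $n=\lfloor\beta\rfloor$. Let $Y$ be a random $C^n$ function on $\R^d$ that vanishes outside $O$. Suppose that for all $x$ and $x'$,
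\[
|D^kY(x)|_{L^r}\le K\quad(|k|\le n),\qquad|D^kY(x)-D^kY(x')|_{L^r}\le K|x-x'|^{\beta-n}\quad(|k|=n).
\]
Then $\E\norm{Y}_\theta^r\lesssim K^r$.
\end{lemma}

\begin{proof}
Choose $s$ with $\max(n,\theta+d/r)<s<\beta$. The Sobolev embedding $W^{s,r}(\R^d)\subset C^\theta(\R^d)$, see \cite[Sections 2.5.7 and 2.7.1]{Tr83}, states that
\[
\norm{Y}_\theta^r\lesssim\sum_{|k|\le n}\int|D^kY|^r\,dx+\sum_{|k|=n}\iint\frac{|D^kY(x)-D^kY(x')|^r}{|x-x'|^{d+(s-n)r}}\,dx\,dx' .
\]
Take expectations. The numerator vanishes unless $x$ or $x'$ lies in $O$, and its mean is $\lesssim K^r\min(1,|x-x'|^{(\beta-n)r})$. The integrals converge because $n<s<\beta$.
\end{proof}

\begin{prop}\label{p:close}
We have $\E(m^\eps_I)^{2p}\lesssim|I|^p$ uniformly in $\eps$ and $I$. Moreover, for every $\lambda>0$,
\[
\lim_{\ell\to\infty}\sup_{\eps>0}\mu\big(|x_\eps-z_{\eps,\ell}|_\infty>\lambda\big)=0 .
\]
\end{prop}

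\begin{proof}
Derivatives and differences in $x$ pass inside $W^\eps_I$ by linearity, and inside $\WW^\eps_I$ by the Leibniz rule. So by \eqref{e:mom}, Lemma~\ref{l:sobolev} applies to $U^\eps_I$ with
\[
(r,\beta,\theta)=(2p,\alpha,2+\eta),\qquad K\lesssim|I|^{1/2},
\]
and to the sum over $k$ in \eqref{e:fields} with
\[
(r,\beta,\theta)=(p,\alpha-1,1+\eta),\qquad K\lesssim|I| .
\]
The integral of $a$ in \eqref{e:fields} has $C^{1+\eta}$ norm $\lesssim|I|$. This proves the first statement.

Since $q\le2p$, we deduce that $\E(m^\eps_I)^q\lesssim|I|^{1+\eta/2}$. Hence the random variable
\[
L_\eps=\sum_{\ell\ge0}2^{\ell\delta}\sum_{I\in\cD_\ell}(m^\eps_I)^q
\]
satisfies $\E L_\eps\lesssim\sum_\ell2^{\ell(\delta-\eta/2)}<\infty$, uniformly in $\eps$. Condition \eqref{e:hyp} holds on the event $\{L_\eps\le L\}$. By Proposition~\ref{p:flow}, for all $\ell$ large enough in terms of $L$ and $\lambda$,
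\[
\sup_\eps\mu\big(|x_\eps-z_{\eps,\ell}|_\infty>\lambda\big)\le\sup_\eps\mu(L_\eps>L)\lesssim1/L .
\]
As $L$ is arbitrary, the second statement follows.
\end{proof}

\subsection{The limit of the scheme}

\begin{lemma}\label{l:fdd}
Let $v^1,\dots,v^m$ and $W$ be as in Assumption~\ref{a:wip}. As $\eps\to0$, the pairs $\big(W^\eps_I(v^i),\WW^\eps_I(v^i,v^j)\big)$ converge in law to
\[
\Big(W^i(t)-W^i(s),\;\int_s^t\big(W^i(r)-W^i(s)\big)\,dW^j(r)+(t-s)\fB(v^i,v^j)\Big),
\]
jointly in $i$, $j$ and $I=[s,t]\in\cD_\ell$.
\end{lemma}

\begin{proof}
We have $W^\eps_{[s,t]}=W^\eps_{[0,t]}-W^\eps_{[0,s]}$ and
\[
\WW^\eps_{[s,t]}(v,w)=\WW^\eps_{[0,t]}(v,w)-\WW^\eps_{[0,s]}(v,w)-W^\eps_{[0,s]}(v)\,W^\eps_{[s,t]}(w).
\]
So it is enough to prove joint convergence for finitely many intervals $[0,t]$, where the variables are $\eps v_{t/\eps^2}$ and $\eps^2S_{t/\eps^2}(v,w)$. Let $n=\lfloor\eps^{-2}\rfloor$. Then $\eps^2n\to1$ and
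\[
|v_{t/\eps^2}-v_{tn}|\le|v|_\infty,\qquad|S_{t/\eps^2}(v,w)-S_{tn}(v,w)|\le|w|_\infty\big(|v_{tn}|+|v|_\infty\big).
\]
Since $|v_{tn}|_{L^2}\lesssim n^{1/2}$, the claim follows from Assumption~\ref{a:wip}.
\end{proof}

For $x\in\R^d$, let $(W_x^i,W_x^{ik})_{i,k\le d}$ be the Brownian motion that Assumption~\ref{a:wip} attaches to the observables $(b^i(x,\cdot),\partial_kb^i(x,\cdot))_{i,k\le d}$. For $h>0$ define a random vector $\Gamma_h(x)\in\R^d$ by
\begin{equation}\label{e:step}
\Gamma^i_h(x)=h\,\tilde a^i(x)+W_x^i(h)+\sum_{k=1}^d\int_0^hW_x^k\,dW_x^{ik}.
\end{equation}
Let $Z_\ell$ be the linear interpolation of the Markov chain with time step $h=2^{-\ell}$ that starts at $\xi$ and whose increment from $x$ has the law of $\Gamma_h(x)$.

\begin{prop}\label{p:chain}
For each $\ell$, $z_{\eps,\ell}\to_wZ_\ell$ as $\eps\to0$.
\end{prop}

\begin{proof}
View the $2^\ell$ fields $G^\eps_I$, $I\in\cD_\ell$, as random elements of the separable Banach space of continuous vector fields vanishing outside $O$. By Proposition~\ref{p:close}, $\E\norm{G^\eps_I}_1$ is bounded in $\eps$. So these fields are tight, by the Arzel\`a--Ascoli theorem.

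Their values at finitely many points $x_1,\dots,x_n$ converge jointly in law. Indeed, in \eqref{e:fields} the integral of $a$ tends to $|I|\bar a(x)$ by the ergodic theorem, and the other terms are covered by Lemma~\ref{l:fdd} for the observables $b^i(x_j,\cdot)$, $\partial_kb^i(x_j,\cdot)$. Hence $(G^\eps_I)_{I\in\cD_\ell}$ converges in law to a family of continuous fields $(G^0_I)_{I\in\cD_\ell}$.

By Lemma~\ref{l:fdd}, the values $(G^0_I(x_j))_{j\le n}$ are given by a functional of the increments of one Brownian motion within $I$, and it is the same functional for each $I$. The fields $G^0_I$ are therefore independent and identically distributed, and $G^0_I(x)$ has the law of $\Gamma_h(x)$. Consequently the recursion \eqref{e:scheme} driven by $(G^0_I)$ has the law of $Z_\ell$.

Finally, the path defined by \eqref{e:scheme} depends continuously on the fields, because the evaluation map $(g,x)\mapsto g(x)$ is continuous. The continuous mapping theorem completes the proof.
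\end{proof}

\section{Characterizing the limit as a diffusion}\label{s:diffusion}

We use the classical diffusion approximation for Markov chains in the following form \cite[Theorem 11.2.3]{SV}. Let $\tilde a$ and $\sigma$ be bounded and Lipschitz. For each $h>0$, take a Markov chain with time step $h$ that starts at $\xi$ and whose increment from $x$ has the law of a random vector $\Gamma_h(x)$. Suppose that as $h\to0$, uniformly in $x$ and for every $\lambda>0$,
\begin{equation}\label{e:SV}
\begin{gathered}
h^{-1}\E\big(\Gamma_h1_{|\Gamma_h|\le1}\big)\to\tilde a,\qquad
h^{-1}\E\big(\Gamma_h\Gamma_h^T1_{|\Gamma_h|\le1}\big)\to\sigma\sigma^T,\\
h^{-1}\Prob(|\Gamma_h|>\lambda)\to0 .
\end{gathered}
\end{equation}
Then the linearly interpolated chains converge weakly to the solution of \eqref{e:sde}.

\begin{prop}\label{p:diffusion}
$Z_\ell\to_wX$ as $\ell\to\infty$.
\end{prop}

\begin{proof}
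By Proposition~\ref{p:basic}, the covariance of $(W^i_x,W^{ik}_x)$ is bounded uniformly in $x$, and $(W^i_x(h))_{i\le d}$ is a centred Gaussian vector with covariance $h\Sigma(x)$. The It\^o integrals in \eqref{e:step} have mean zero, and by Burkholder's inequality their $L^3$ norms are $O(h)$. Hence, uniformly in $x$,
\[
\E\,\Gamma_h=h\,\tilde a,\qquad\E\,\Gamma_h\Gamma_h^T=h\Sigma+O(h^{3/2}),\qquad\E|\Gamma_h|^3=O(h^{3/2}).
\]
The third moment bound shows that $\Prob(|\Gamma_h|>\lambda)=O(h^{3/2})$, and that truncation changes the first two moments by $O(h^{3/2})$. So \eqref{e:SV} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Propositions~\ref{p:close}, \ref{p:chain} and~\ref{p:diffusion} supply the three hypotheses of Lemma~\ref{l:approx}.
\end{proof}

\section{Localization}\label{s:cutoff}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:basic}(c), only (iii) remains. For $R>|\xi|$, multiply $a$ and $b$ by a smooth compactly supported function of $x$ that equals $1$ on $\{|x|\le R\}$. Let $x_{\eps,R}$ and $X_R$ be the corresponding solutions of \eqref{e:ode} and \eqref{e:sde}, with $X_R$ driven by the same Brownian motion as $X$. By Theorem~\ref{t:local}, $x_{\eps,R}\to_wX_R$ as $\eps\to0$.

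The coefficients are unchanged on $\{|x|<R\}$. By uniqueness, $x_{\eps,R}$ agrees with $x_\eps$, and $X_R$ agrees with $X$, up to the first exit from this ball. Hence $X_R\to X$ almost surely as $R\to\infty$. By the portmanteau theorem,
\[
\limsup_{\eps\to0}\mu(x_\eps\ne x_{\eps,R})\le\limsup_{\eps\to0}\mu\big(|x_{\eps,R}|_\infty\ge R\big)\le\Prob\big(|X_R|_\infty\ge R\big)=\Prob\big(|X|_\infty\ge R\big),
\]
and the right side tends to $0$ as $R\to\infty$. Lemma~\ref{l:approx}, with $R$ in place of $\ell$, gives $x_\eps\to_wX$.
\end{proof}

\end{document}
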